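\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\an{\mathfrak{a}_0}
\def\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Direct Proof of Optimal Bose-Einstein Condensation \\ for Trapped Bosons in the Gross-Pitaevskii Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brennecke, Schlein and Schraven that trapped bosons in the Gross-Pitaevskii regime condense with optimal rate, for any size of the scattering length. The proof takes place in the $N$-particle space. It consists of three completed squares and one use of the eigenvalue equation, and it needs neither unitary renormalizations nor prior knowledge of condensation. The trap is only assumed to be locally bounded and confining.
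\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

In the Gross-Pitaevskii regime, a gas of $N$ bosons in a trap $V_{ext}$ is described by the operator
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\big[-\Delta_{x_j}+V_{ext}(x_j)\big]+\sum_{1\le i<j\le N}N^2V(N(x_i-x_j)),
\end{equation}
defined through its quadratic form on the space $L^2_s(\bR^{3N})$ of permutation symmetric wave functions. The potential $V$ is repulsive, radial and of finite range.

The interaction enters the result only through its scattering length $\an$. Let $f$ be the radial solution of $-\Delta f+\frac12Vf=0$ that tends to one at infinity. Then $0\le f\le1$ and
\begin{equation}\label{eq:scat}
1-f(x)=\int\frac{V(y)f(y)}{8\pi|x-y|}\,dy,\qquad 8\pi\an=\int V(y)f(y)\,dy ;
\end{equation}
see \cite[Appendix C]{LSSY}. The Gross-Pitaevskii functional
\[
\cE_{GP}(u)=\int\big(|\nabla u|^2+V_{ext}|u|^2+4\pi\an|u|^4\big)\,dx
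\]
has exactly one positive minimizer $\ph$ among functions with $L^2$-norm $\|u\|=1$. This minimizer is bounded and solves $h\ph=0$, where
\begin{equation}\label{eq:h}
h=-\Delta+V_{ext}+8\pi\an\ph^2-\eps_{GP},\qquad \eps_{GP}=\cE_{GP}(\ph)+4\pi\an\|\ph\|_4^4 ;
\end{equation}
see \cite[Section 2 and Appendix A]{LSY}. The operator $h$ has compact resolvent, and its lowest eigenvalue is simple, with a positive eigenfunction \cite[Theorems XIII.47 and XIII.67]{RS4}. This eigenvalue is therefore zero. We denote the next eigenvalue by $\lambda>0$.

Lieb, Seiringer and Yngvason \cite{LSY} proved that the ground state energy $E_N$ of \eqref{eq:HN} satisfies $E_N/N\to\cE_{GP}(\ph)$. Condensation into $\ph$, without a rate, was shown in \cite{LS1} for the ground state and in \cite{LS2,NRS} for approximate ground states. The optimal rate was first reached on the torus, for weak potentials in \cite{BBCS1} (see also \cite{H}) and without this restriction in \cite{BBCS2}. For trapped gases it was obtained by Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT} for small $\an$, and by Brennecke, Schlein and Schraven \cite{BSS} for arbitrary $\an$. Nam and Triay \cite{NT} gave a second proof for arbitrary $\an$. Both \cite{BSS} and \cite{NT} conjugate an excitation Hamiltonian on Fock space with quadratic and cubic unitary transformations, and both take the qualitative results of \cite{LS2,NRS} as an input. On the torus, Brennecke, Brooks, Caraci and Oldenburg \cite{BBCO} avoided the transformations and the input. They proved condensation of the ground state, also beyond the Gross-Pitaevskii regime, but not the optimal rate.

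The purpose of this paper is to prove the theorem of \cite{BSS} by an elementary argument. We assume that
\begin{equation}\label{eq:ass}
\begin{split}
(1)\;&V\in L^2(\bR^3)\text{ is non-negative, radial and compactly supported},\\
(2)\;&V_{ext}\in L^\infty_{loc}(\bR^3;\bR)\text{ and }V_{ext}(x)\to\infty\text{ as }|x|\to\infty .
\end{split}
\end{equation}
These conditions are weaker than those of \cite{BSS}, where $V\in L^3(\bR^3)$ and the trap satisfies additional smoothness and growth conditions.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}. There is a constant $C>0$ such that, for all $N\in\bN$,
\begin{equation}\label{eq:main}
H_N\ge N\cE_{GP}(\ph)+\lambda\sum_{i=1}^N\big(1-|\ph\rangle\langle\ph|_i\big)-C
\end{equation}
on $L^2_s(\bR^{3N})$. In particular, $E_N\ge N\cE_{GP}(\ph)-C$. Moreover, if $\psi_N\in L^2_s(\bR^{3N})$ is normalized and $\langle\psi_N,H_N\psi_N\rangle\le N\cE_{GP}(\ph)+\zeta$, then $\gamma_N^{(1)}=\operatorname{tr}_{2,\dots,N}|\psi_N\rangle\langle\psi_N|$ satisfies
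\begin{equation}\label{eq:rate}
1-\langle\ph,\gamma_N^{(1)}\ph\rangle\le\frac{C+\zeta}{\lambda N}.
\end{equation}
\end{theorem}

{\it Remark:} In \cite[Theorem 1.1]{BSS}, the inequality \eqref{eq:main} has an unspecified positive constant in place of $\lambda$, and \eqref{eq:rate} is printed without the factor $\lambda^{-1}$. For fixed $\zeta$ this factor can be absorbed in $C$. If $C$ is to be independent of $\zeta$, some such factor is necessary. Indeed, let $V_{ext}(x)=\omega^2x^2$ with $\omega$ small and let $u$ be a first excited state of $-\Delta+V_{ext}$. Then $u^{\otimes N}$ has energy at most $N/2$, while $u\perp\ph$.

{\it Remark:} The proof splits the one-particle space at an energy $K$ that is large but independent of $N$. A particle above the cutoff costs an energy of order $K$. The density of the particles below the cutoff is bounded by $K^{1/2}$ times their kinetic energy. Consequently, the errors of our lower bound amount to $O(K^{1/2})$ for each particle above the cutoff, and they are absorbed when $K$ is large. This takes the place of the smallness of $\an$ in \cite{NNRT} and of the a priori condensation in \cite{BSS,NT}.

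{\it Remark:} The closest earlier works are \cite{NNRT} and \cite{BBCO}. The square \eqref{eq:sqV} is taken from \cite{NNRT}, where it was inspired by \cite{BFS,FS} and is used with the projection onto $\ph$. Renormalizing the interaction among all low modes, and completing a square in the kinetic energy at the price of a three-body term, are ideas of Brooks \cite{Br} and of \cite{BBCO}. The square in Section \ref{sec:W} is a version of Onsager's argument \cite{O}. Moment bounds derived from the eigenvalue equation appear in \cite{NRS,BBCS3,BBCO}, and the passage to the ground state of a perturbed Hamiltonian is familiar from \cite{LS2,NRS}. What we add is a way to combine these ideas at a fixed cutoff, with a one-particle resolvent instead of the two-body Schur complement of \cite{Br,BBCO}, so that all errors are of order one or are absorbed as described above.

\section{Low and High Modes}\label{sec:modes}

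A subscript on an operator indicates the particles on which it acts. We write
\[
V_{ij}=N^2V(N(x_i-x_j)),\qquad f_{ij}=f(N(x_i-x_j)),\qquad g_{ij}=NV_{ij}f_{ij}=g(x_i-x_j),
\]
where $g(x)=N^3V(Nx)f(Nx)$. The function $g\in L^1\cap L^2$ is even and non-negative. By \eqref{eq:scat},
\begin{equation}\label{eq:g}
\int g=8\pi\an,\qquad\int|x|\,g(x)\,dx\le\frac CN,\qquad\int\frac{g(y)}{4\pi|x-y|}\,dy=2N\big(1-f(Nx)\big).
\end{equation}

Let $q=1-|\ph\rangle\langle\ph|$. We have to bound $\cH_N=H_N-N\cE_{GP}(\ph)-\lambda\sum_iq_i$ from below, uniformly in $N$. By \eqref{eq:h},
\begin{equation}\label{eq:cH}
\cH_N=\sum_{i=1}^N(h_i+Y_i)+\sum_{i<j}V_{ij},\qquad Y=-8\pi\an\ph^2+4\pi\an\|\ph\|_4^4-\lambda q .
\end{equation}
The operator $Y$ is bounded and does not depend on $N$.

Fix $c\ge1$ with $V_{ext}-\eps_{GP}+c\ge1$. For a cutoff $K\ge1$, we set $P=\mathbf 1(h\le K)$, $Q=1-P$ and
\[
b=(h+c)P,\qquad k=(h-K/2)Q,\qquad G=(h-K/2)^{-1}Q ,
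\]
where the inverse is taken on the range of $Q$. These operators are non-negative, and $\|G\|\le2/K$. Throughout the paper, $C$ denotes constants that depend only on $V$ and $V_{ext}$, while $C_K$ may also depend on $K$. No constant depends on $N$ or on the state.

The range of $P$ has a finite orthonormal basis of real eigenfunctions $u_m\in H^1(\bR^3)$ of $h$, with eigenvalues $\mu_m\le K$. We put $e_m=(\mu_m+c)^{-1/2}u_m$, so that
\begin{equation}\label{eq:basis}
\langle\phi,b\phi\rangle=\sum_m|z_m|^2\qquad\text{for }\phi=\sum_mz_me_m .
\end{equation}
The following one-particle bounds come from comparison with the free heat kernel. They are proved in Appendix \ref{apx}.

\begin{lemma}\label{lm:one}
\begin{enumerate}
\item[i)] We have $\sum_me_m(x)^2\le CK^{1/2}$. In particular, $\|P\phi\|_\infty\le C_K\|\phi\|$.
\item[ii)] For all $\phi\in L^1(\bR^3)\cap L^2(\bR^3)$,
\[
\langle\phi,G\phi\rangle\le\int\frac{|\phi(x)|\,|\phi(x')|}{4\pi|x-x'|}\,dx\,dx'+C_K\|\phi\|_1^2 .
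\]
\end{enumerate}
\end{lemma}

In the next three propositions, $N\ge3$ and $\psi\in L^2_s(\bR^{3N})$ is a normalized vector in the form domain of $H_N$. We abbreviate $\langle O\rangle=\langle\psi,O\psi\rangle$. The first proposition uses the kinetic energy of the high modes to replace the singular interaction by
\begin{equation}\label{eq:W}
\cW_N=\frac12\langle P_1P_2\,g_{12}P_1P_2\rangle+2\re\langle Q_1P_2\,g_{12}P_1P_2\rangle .
\end{equation}

\begin{prop}\label{prop:ren}
We have
\[
\langle k_1\rangle+\frac{N-1}2\langle V_{12}\rangle\ge\frac{N-1}N\,\cW_N-C\langle Q_1b_2b_3\rangle-\frac{C_K}N .
\]
\end{prop}

The second proposition compares $\cW_N$ with the Gross-Pitaevskii interaction energy, linearized at $\ph$.

\begin{prop}\label{prop:W}
We have
\[
\frac{N-1}N\,\cW_N\ge8\pi\an\langle\ph^2(x_1)\rangle-4\pi\an\|\ph\|_4^4-C\langle Q_1\rangle-CK^{1/2}\langle Q_1b_2\rangle-\frac{C_K}N .
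\]
\end{prop}

The third proposition removes the factors $b_2$ and $b_3$ from the error terms. It is the only one in which $\psi$ has to be an eigenvector.

\begin{prop}\label{prop:mom}
If $\cH_N\psi=E\psi$ with $E\le0$, then
\[
\langle Q_1b_2\rangle+\langle Q_1b_2b_3\rangle\le C\langle Q_1\rangle+\frac{C_K}N .
\]
\end{prop}

These propositions are proved in Sections \ref{sec:ren}, \ref{sec:W} and \ref{sec:mom}, respectively.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since the trap is confining, $\cH_N$ has compact resolvent. Let $E$ be its lowest eigenvalue on $L^2_s(\bR^{3N})$ and let $\psi$ be a corresponding normalized eigenvector. The inequality \eqref{eq:main} states that $E\ge-C$. By \eqref{eq:cH} we have $E\ge-N\|Y\|$, so we may assume that $N\ge3$ and $E\le0$.

The operator $h-\lambda q$ is non-negative, and on the range of $Q$ it equals $h-\lambda$. Hence $h-\lambda q\ge k+(K/2-\lambda)Q$. With \eqref{eq:cH} and the symmetry of $\psi$, this gives
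\[
\frac EN\ge\Big(\frac K2-\lambda\Big)\langle Q_1\rangle+\langle k_1\rangle+\frac{N-1}2\langle V_{12}\rangle-8\pi\an\langle\ph^2(x_1)\rangle+4\pi\an\|\ph\|_4^4 .
\]
We insert Propositions \ref{prop:ren} and \ref{prop:W}, and then Proposition \ref{prop:mom}, to obtain
\[
\begin{split}
\frac EN&\ge\Big(\frac K2-C\Big)\langle Q_1\rangle-CK^{1/2}\langle Q_1b_2\rangle-C\langle Q_1b_2b_3\rangle-\frac{C_K}N\\
&\ge\Big(\frac K2-CK^{1/2}\Big)\langle Q_1\rangle-\frac{C_K}N .
\end{split}
\]
Now fix $K$ so large that the last bracket is non-negative. Then $E\ge-C_K$, which proves \eqref{eq:main}. The bound on $E_N$ follows from $q\ge0$. The bound \eqref{eq:rate} follows from $\sum_i\langle\psi_N,q_i\psi_N\rangle=N(1-\langle\ph,\gamma_N^{(1)}\ph\rangle)$. \qed

\section{Analysis of the Singular Interaction}\label{sec:ren}

In this section we prove Proposition \ref{prop:ren}. For $j=2,\dots,N$, let
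\[
\xi_j=Q_1Q_j\,g_{1j}P_1P_j\psi .
\]
These vectors are in $L^2(\bR^{3N})$, because $g\in L^2$ and the $e_m$ are bounded. Completing the square in the kinetic energy will produce the terms $\langle\xi_2,G_1\xi_2\rangle$ and $\langle\xi_2,G_1\xi_3\rangle$, which we estimate first.

\subsection{Analysis of the two-body term}

\begin{lemma}\label{lm:two}
We have $\langle\xi_2,G_1\xi_2\rangle\le2N\langle P_1P_2\,g_{12}(1-f_{12})P_1P_2\rangle+C_K$.
\end{lemma}

\begin{proof}
Let $\Phi=P_1P_2\psi$. Since $Q_2$ commutes with $G_1=Q_1G_1Q_1\ge0$, the left side is at most $\langle g_{12}\Phi,G_1g_{12}\Phi\rangle$. Fix $x_2,\dots,x_N$ and write $v(x)=\Phi(x,x_2,\dots,x_N)$. We apply Lemma \ref{lm:one} ii) to $\phi=g(\cdot-x_2)v$ and use $2|v(x)||v(x')|\le|v(x)|^2+|v(x')|^2$. This gives
\[
\langle\phi,G\phi\rangle\le\int g(x-x_2)|v(x)|^2\bigg[\int\frac{g(x'-x_2)}{4\pi|x-x'|}\,dx'\bigg]dx+C_K\|g\|_1^2\|v\|_\infty^2 .
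\]
By \eqref{eq:g}, the bracket equals $2N(1-f(N(x-x_2)))$. By Lemma \ref{lm:one} i), $\|v\|_\infty\le C_K\|v\|$. Integration over $x_2,\dots,x_N$ proves the claim.
\end{proof}

\subsection{Analysis of the three-body term}

\begin{lemma}\label{lm:three}
We have $|\langle\xi_2,G_1\xi_3\rangle|\le C\langle Q_1b_2b_3\rangle$.
\end{lemma}

\begin{proof}
Moving $Q_2$ and $Q_3$ to the opposite sides of the inner product, we find
\begin{equation}\label{eq:R}
\langle\xi_2,G_1\xi_3\rangle=\langle g_{12}P_1P_2Q_3\psi,\;G_1\,g_{13}P_1P_3Q_2\psi\rangle .
\end{equation}
With $X=(x_4,\dots,x_N)$, we expand
\[
\begin{split}
P_1P_2Q_3\psi&=\sum_{m,n}e_m(x_1)e_n(x_2)\,\psi_{mn}(x_3,X),\\
P_1P_3Q_2\psi&=\sum_{r,s}e_r(x_1)e_s(x_3)\,\psi_{rs}(x_2,X).
\end{split}
\]
Because $\psi$ is symmetric, the same coefficients occur in both lines. By \eqref{eq:basis} and symmetry, $\sum_{m,n}\|\psi_{mn}\|^2=\langle b_1b_2Q_3\rangle=\langle Q_1b_2b_3\rangle$. The right side of \eqref{eq:R} is
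\[
\sum_{m,n,r,s}\int\overline{\psi_{mn}(x_3,X)}\,e_s(x_3)\,\psi_{rs}(x_2,X)\,e_n(x_2)\,\big\langle e_m\,g(\cdot-x_2),\,G\,e_r\,g(\cdot-x_3)\big\rangle\,dx_2\,dx_3\,dX .
\]
The two functions in the inner product are real, and $G$ is self-adjoint and commutes with complex conjugation. We may therefore exchange the two functions. Integrating over $x_2$ and $x_3$, we obtain
\[
\langle\xi_2,G_1\xi_3\rangle=\sum_{m,n,r,s}\langle T_{rs}\psi_{mn},G\,T_{mn}\psi_{rs}\rangle,\qquad\text{where } T_{mn}\phi=e_m\,\big(g*(e_n\phi)\big)
\]
and where $G$ and $T_{mn}$ act on the first variable. By Lemma \ref{lm:one} i) and Young's inequality,
\[
\sum_{m,n}\|T_{mn}\phi\|^2\le CK^{1/2}\sum_n\|g*(e_n\phi)\|^2\le CK^{1/2}\|g\|_1^2\sum_n\|e_n\phi\|^2\le CK\|\phi\|^2 .
\]
Since $\|G\|\le2/K$, the Cauchy-Schwarz inequality yields
\[
|\langle\xi_2,G_1\xi_3\rangle|\le\frac2K\sum_{m,n,r,s}\|T_{mn}\psi_{rs}\|^2\le C\sum_{r,s}\|\psi_{rs}\|^2=C\langle Q_1b_2b_3\rangle .\qedhere
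\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:ren}}

Expanding $\|V_{12}^{1/2}(\psi-f_{12}P_1P_2\psi)\|^2\ge0$ gives
\begin{equation}\label{eq:sqV}
\frac{N-1}2\langle V_{12}\rangle\ge\frac{N-1}N\Big[\re\langle g_{12}P_1P_2\rangle-\frac12\langle P_1P_2\,g_{12}f_{12}P_1P_2\rangle\Big].
\end{equation}
Next, let $\xi=N^{-1}\sum_{j=2}^N\xi_j$. Since $k^{1/2}G^{1/2}=Q$ and $\psi$ is symmetric,
\[
\begin{split}
0\le\Big\|k_1^{1/2}\psi+\frac12G_1^{1/2}\xi\Big\|^2=\;&\langle k_1\rangle+\frac{N-1}N\re\langle\psi,\xi_2\rangle\\
&+\frac{N-1}{4N^2}\langle\xi_2,G_1\xi_2\rangle+\frac{(N-1)(N-2)}{4N^2}\langle\xi_2,G_1\xi_3\rangle .
\end{split}
\]
With Lemmas \ref{lm:two} and \ref{lm:three}, we conclude that
\begin{equation}\label{eq:sqk}
\begin{split}
\langle k_1\rangle\ge\;&-\frac{N-1}N\Big[\re\langle Q_1Q_2\,g_{12}P_1P_2\rangle+\frac12\langle P_1P_2\,g_{12}(1-f_{12})P_1P_2\rangle\Big]\\
&-C\langle Q_1b_2b_3\rangle-\frac{C_K}N .
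\end{split}
\end{equation}
We add \eqref{eq:sqV} and \eqref{eq:sqk}. The terms containing $g_{12}f_{12}$ cancel, and the brackets combine to
\[
\re\langle(1-Q_1Q_2)\,g_{12}P_1P_2\rangle-\frac12\langle P_1P_2\,g_{12}P_1P_2\rangle .
\]
This equals $\cW_N$, because $1-Q_1Q_2=P_1P_2+Q_1P_2+P_1Q_2$ and the last two summands give equal contributions. \qed

\section{Analysis of $\cW_N$}\label{sec:W}

To prove Proposition \ref{prop:W}, we replace $g$ by a contact interaction and then use the positivity of the latter. In this section, $X=(x_3,\dots,x_N)$.

\subsection{Reduction to a contact interaction}

A vector $\Phi$ in the range of $P_2$ is a finite sum $\Phi=\sum_re_r(x_2)\Phi_r(x_1,X)$, so it has a well-defined restriction $(D\Phi)(z,X)=\sum_re_r(z)\Phi_r(z,X)$ to the diagonal $x_1=x_2$. By Lemma \ref{lm:one} i) and \eqref{eq:basis},
\begin{equation}\label{eq:D}
\|D\Phi\|^2\le CK^{1/2}\sum_r\|\Phi_r\|^2=CK^{1/2}\langle\Phi,b_2\Phi\rangle .
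\end{equation}
We set $\alpha=DP_1P_2\psi$ and $\beta=DQ_1P_2\psi$. Writing $P_1P_2\psi=\sum_{m,n}e_m(x_1)e_n(x_2)\chi_{mn}(X)$, we have
\[
\begin{split}
\langle\Phi,g_{12}P_1P_2\psi\rangle&-8\pi\an\langle D\Phi,\alpha\rangle\\
&=\sum_{r,m,n}\int\overline{\Phi_r(x,X)}\,e_m(x)\,\chi_{mn}(X)\,\big[g*(e_re_n)-8\pi\an e_re_n\big](x)\,dx\,dX .
\end{split}
\]
For $u\in H^1(\bR^3)$, \eqref{eq:g} implies
\[
\|g*u-8\pi\an u\|\le\int g(y)\,\|u(\cdot-y)-u\|\,dy\le\frac CN\|\nabla u\| .
\]
This applies to $u=e_re_n$, since the $e_m$ belong to $H^1\cap L^\infty$. The finite sum above is therefore bounded in absolute value by $C_K\|\Phi\|/N$. Taking $\Phi=P_1P_2\psi$ and $\Phi=Q_1P_2\psi$, we get from \eqref{eq:W} and \eqref{eq:D}
\begin{equation}\label{eq:contact}
\begin{split}
\cW_N&\ge4\pi\an\big(\|\alpha+2\beta\|^2-4\|\beta\|^2\big)-\frac{C_K}N\\
&\ge4\pi\an\|\alpha+2\beta\|^2-CK^{1/2}\langle Q_1b_2\rangle-\frac{C_K}N .
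\end{split}
\end{equation}

\subsection{Proof of Proposition \ref{prop:W}}

Let $S=P+2Q$, and let $P(x;z)=\sum_mu_m(x)u_m(z)$ be the kernel of $P$. We define functions of $(z,x_1,\dots,x_N)\in\bR^{3(N+1)}$ by $\Theta_0=\ph^2(z)\,\psi(x_1,\dots,x_N)$ and
\[
\Theta_j=P(x_j;z)\,(S_j\psi)(x_1,\dots,x_{j-1},z,x_{j+1},\dots,x_N),\qquad j=1,\dots,N .
\]
Clearly $\|\Theta_0\|^2=\|\ph\|_4^4$. Since $\int P(x;z)^2dx=\sum_mu_m(z)^2\le C_K$, we have $\|\Theta_1\|^2\le C_K$. Integrating first over $x_1$ and $x_2$ and using the symmetry of $\psi$, we find
\[
\langle\Theta_1,\Theta_2\rangle=\int\overline{(S_1P_2\psi)(z,z,X)}\,(P_1S_2\psi)(z,z,X)\,dz\,dX=\|DS_1P_2\psi\|^2=\|\alpha+2\beta\|^2 .
\]
In the same way,
\[
\re\langle\Theta_0,\Theta_1\rangle=\re\langle P_1\ph^2(x_1)S_1\rangle=\langle\ph^2(x_1)\rangle-\langle Q_1\ph^2(x_1)Q_1\rangle\ge\langle\ph^2(x_1)\rangle-C\langle Q_1\rangle .
\]
Therefore
\[
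0\le\Big\|\frac1N\sum_{j=1}^N\Theta_j-\Theta_0\Big\|^2\le\frac{N-1}N\|\alpha+2\beta\|^2-2\langle\ph^2(x_1)\rangle+\|\ph\|_4^4+C\langle Q_1\rangle+\frac{C_K}N .
\]
We multiply by $4\pi\an$ and combine the result with \eqref{eq:contact}. This proves the proposition. \qed

\section{Analysis of the Eigenvalue Equation}\label{sec:mom}

It remains to prove Proposition \ref{prop:mom}. Let $\cH_N\psi=E\psi$ with $E\le0$. From \eqref{eq:cH} and $h\ge0$ we get $\sum_{i<j}\langle V_{ij}\rangle\le N\|Y\|$. Moreover, Lemma \ref{lm:one} i) gives $\|V_{ij}^{1/2}P_i\|^2\le C_K\int N^2V(Nx)\,dx$. Thus, for $i\ne j$,
\begin{equation}\label{eq:Vsmall}
\|V_{ij}^{1/2}\psi\|^2\le\frac CN,\qquad\|V_{ij}^{1/2}P_i\|^2\le\frac{C_K}N .
\end{equation}

We treat two cases at once: $B=Q_1$ with $\nu=1$, and $B=Q_1b_2$ with $\nu=2$. In both cases $0\le B\le C_K$, the operator $B$ acts only on the first $\nu$ particles, and it commutes with every $h_i$. We claim that
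\begin{equation}\label{eq:VB}
\|V_{ij}^{1/2}B\psi\|^2\le\frac{C_K}N\qquad\text{for } i\le\nu,\ j>i .
\end{equation}
For $B=Q_1=1-P_1$, this follows from \eqref{eq:Vsmall} and the triangle inequality. For $B=Q_1b_2$ and $2\in\{i,j\}$, it follows from \eqref{eq:Vsmall} and $B=P_2B$. For $B=Q_1b_2$, $i=1$ and $j\ge3$, it follows from the first case, because $b_2$ commutes with $V_{1j}$.

The vector $B\psi$ lies in the form domain of $\cH_N$ on $L^2(\bR^{3N})$. Although it is not symmetric, it is an admissible test function in the eigenvalue equation, since $\cH_N$ commutes with permutations. Hence
\[
0\ge E\langle B\rangle=\sum_{i=1}^N\re\langle B(h_i+Y_i)\rangle+\sum_{i<j}\re\langle BV_{ij}\rangle .
\]
We bound the terms on the right side as follows.
\begin{itemize}
\item For $i\le\nu$, we have $\langle Bh_i\rangle\ge0$ and $|\langle BY_i\rangle|\le C_K$.
\item For $i>\nu$, $B$ commutes with $Y_i$. By symmetry, $\langle B(h_i+Y_i)\rangle\ge\langle Bh_{\nu+1}\rangle-\|Y\|\langle B\rangle$.
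\item For $\nu<i<j$, $B$ commutes with $V_{ij}$, so $\langle BV_{ij}\rangle\ge0$.
\item There are at most $2N$ other pairs $i<j$. For each of them, \eqref{eq:Vsmall} and \eqref{eq:VB} give $|\langle BV_{ij}\rangle|\le\|V_{ij}^{1/2}B\psi\|\,\|V_{ij}^{1/2}\psi\|\le C_K/N$.
\end{itemize}
It follows that $(N-\nu)\big(\langle Bh_{\nu+1}\rangle-\|Y\|\langle B\rangle\big)\le C_K$. Since $b\le h+c$ and $N\ge3$, we conclude that
\[
\langle Bb_{\nu+1}\rangle\le(c+\|Y\|)\langle B\rangle+\frac{C_K}N .
\]
The case $\nu=1$ bounds $\langle Q_1b_2\rangle$ in terms of $\langle Q_1\rangle$, and the case $\nu=2$ bounds $\langle Q_1b_2b_3\rangle$ in terms of $\langle Q_1b_2\rangle$. As $c+\|Y\|$ does not depend on $K$, this proves Proposition \ref{prop:mom}. \qed

\appendix
\section{Properties of the Gross-Pitaevskii Operator}\label{apx}

\begin{proof}[Proof of Lemma \ref{lm:one}]
By the choice of $c$, the operator $A=h+c$ is $-\Delta$ plus a locally bounded potential that is at least one. The Feynman-Kac formula therefore gives
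\begin{equation}\label{eq:heat}
0\le e^{-tA}(x;y)\le e^{-t}(4\pi t)^{-3/2}e^{-|x-y|^2/4t}.
\end{equation}

i) Bessel's inequality and \eqref{eq:heat} imply
\[
\sum_me^{-t(\mu_m+c)}u_m(x)^2\le\|e^{-tA/2}(x;\cdot)\|^2\le(4\pi t)^{-3/2}.
\]
We integrate over $t\ge1/K$. Since $(\mu_m+c)/K\le1+c$, the result is
\[
e^{-1-c}\sum_me_m(x)^2\le\int_{1/K}^\infty(4\pi t)^{-3/2}\,dt\le CK^{1/2}.
\]
The bound on $\|P\phi\|_\infty$ follows from \eqref{eq:basis} and the Cauchy-Schwarz inequality.

ii) For $\mu>K$,
\[
\frac1{\mu-K/2}-\frac1{\mu+c}=\frac{c+K/2}{(\mu-K/2)(\mu+c)}\le\frac{C_K}{(\mu+c)^2}.
\]
Hence $G\le A^{-1}+C_KA^{-2}$. By \eqref{eq:heat}, the kernel of $A^{-1}=\int_0^\infty e^{-tA}dt$ lies between zero and $(4\pi|x-y|)^{-1}$. The kernel of $A^{-2}=\int_0^\infty te^{-tA}dt$ lies between zero and $\int_0^\infty te^{-t}(4\pi t)^{-3/2}dt<\infty$. These two bounds give the claim.
\end{proof}

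\end{document}
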